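# A rigorous bound on the dynamic critical exponent of the Ising model with multispin interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the heat-bath dynamics of the 2D Ising model with $m$-spin interactions in one direction, on periodic $L\times L$ lattices with $L$ a multiple of $m$. We prove that the relaxation time is at least $cL^2/(\ln L)^2$ on the whole self-dual line and at all lower temperatures. We also prove that there is no long-range order at higher temperatures. Hence $z\ge 2$, both on the self-dual line and at the onset of order, for the three-spin model and for every other $m$. No scaling hypothesis is used, and nothing is assumed about the order of the transition or the decay of correlations. The main step shows that weak energy correlations would force the dynamics to have an almost conserved quantity. The bound also holds for the Baxter–Wu model.

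&nbsp;

The short-time scaling found by Janssen *et al.* [1] and Huse [2] is the main source of information on the critical dynamics of multispin models. Simões and Drugowich de Felício [3] applied it to the Ising model with three-spin interactions in one direction. They pointed out that the sublattice symmetry must be respected, and obtained $z\approx2.38$. Later simulations gave $z=2.292(4)$, in agreement with the 4-state Potts and Baxter–Wu models [4]. These estimates presuppose a continuous transition at the self-dual point, as well as dynamic scaling. To our knowledge, no nontrivial bound on $z$ has been proved for this model.

In this letter we derive $z\ge2$ from the Hamiltonian alone. The symmetry stressed in [3] is essential, because it is what makes our slow observable nonconstant. We obtain an inequality only, and do not determine the value of $z$.

The model is defined by [5]

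$$-\beta \mathcal H=\sum_{i,j}\Big\{K_yS_{i,j}S_{i+1,j}+K_x\prod_{l=0}^{m-1}S_{i,j+l}\Big\},\tag{1}$$

with $S_{i,j}=\pm1$, $K_x,K_y>0$ and $m\ge2$. Its self-dual line is [6]

$$\sinh2K_x\,\sinh2K_y=1 .\tag{2}$$

The classical variational bound $z\ge\gamma/\nu$ [7] would give $7/4$ for $m=3$ if the conjectured Potts exponents were established. The closest earlier work is that of Masaoka, Soejima and Watanabe. They used the Gosset–Huang inequality [8] to show that power-law correlations imply $z\ge2$ [9]. For the nearest-neighbour Ising model, which includes $m=2$, they obtained the necessary lower bound on correlations from the Simon–Lieb inequality [10]. That argument relies on pair interactions, and we know of no substitute for $m\ge3$. Even the order of the transition is debated for $m=4$ [11]. The finite-size criteria of [12] assume gaplessness and concern frozen boundary spins. Self-duality is known to constrain the gap of quantum chains [13, 14], but that gap is a static inverse correlation length of the classical model.

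We take periodic boundaries and a large $L$ divisible by $m$. Write $S_x=(-1)^{s_x}$ with $s_x\in\mathbb F_2$. The $2L^2$ terms of (1) are called *bonds*. They are the vertical bonds $v_{i,j}$ and the horizontal bonds $h_{i,j}$, both assigned the position $(i,j)$. A bond $e$ is identified with the linear form $e(s)=\sum_{x\in e}s_x$. It is *satisfied* when $S_e=(-1)^{e(s)}$ equals $1$.

The ground states do not depend on $i$, have period $m$ in $j$, and have even sum over a period. They form a group $G$ of order $2^{m-1}$, and $s\mapsto s+g$ is a symmetry for every $g\in G$. The order parameter $M$ is the mean spin on the sublattice $j\equiv0\pmod m$.

Let $P_x$ be the Gibbs conditional expectation given all spins except $s_x$. When each spin is updated at rate one, the relaxation time (the inverse spectral gap) is

$$\tau=\sup_f\frac{\operatorname{Var}f}{\mathcal E(f)},\qquad \mathcal E(f)=\sum_x\big\langle(f-P_xf)^2\big\rangle .\tag{3}$$

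Taking $f=S_x$ shows that $\tau\ge1$. Below, $c$ and $C$ denote positive constants that depend only on $m$ and the couplings.

**Theorem.** *If $\sinh2K_x\sinh2K_y\ge1$, then for all large $L$ divisible by $m$,*

$$\tau\ge c\,\frac{L^2}{(\ln L)^2}.\tag{4}$$

*If $\sinh2K_x\sinh2K_y<1$, then*

$$\langle M^2\rangle\to0\qquad(L\to\infty).\tag{5}$$

Thus $z=\liminf \ln\tau/\ln L\ge2$ on the line (2). By (5), the closure of the region with long-range order lies in the range of (4). The bound therefore holds at the onset of order, whether or not this coincides with (2). It also holds for Metropolis dynamics and any other reversible single-flip dynamics with bounded rates, since their Dirichlet forms are at most $C\mathcal E$.

Put $R=\lfloor L/20\rfloor$. Call two bonds *distant* if their positions differ by at least $R$ in some coordinate. Let $\kappa$ be the largest value of $\langle S_eS_{e'}\rangle-\langle S_e\rangle\langle S_{e'}\rangle$ over distant pairs. The main new step is the inequality

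$$\kappa\ge c\,L^{-32}\,\tau^{-2},\tag{6}$$

valid under the hypothesis of (4). We combine it with the Gosset–Huang bound

$$\kappa\le2\exp(-cL/\sqrt\tau).\tag{7}$$

If $\tau\le L^2$, these give $\exp(cL/\sqrt\tau)\le CL^{36}$, which is (4). If $\tau>L^2$ there is nothing to prove. We establish (6), (7) and (5) in this order.

We start with the Edwards–Sokal representation [15]. Given $s$, open each satisfied bond independently with probability $p_e=1-e^{-2K_e}$. The set $\omega$ of open bonds has the law

$$\mu(\omega)\propto|W(\omega)|\prod_{e\in\omega}(e^{2K_e}-1),\qquad W(\omega)=\{s:\ e(s)=0\text{ for all }e\in\omega\}.\tag{8}$$

We have $W(\omega\cup\eta)=W(\omega)\cap W(\eta)$ and $W(\omega\cap\eta)\supset W(\omega)+W(\eta)$, so $\mu$ satisfies the FKG lattice condition [16]. Consequently increasing functions are positively correlated, conditional laws increase with the conditioning, and $\mu$ increases with the couplings. For distant bonds,

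$$0\le\operatorname{Cov}_\mu(\omega_e,\omega_{e'})=\tfrac14p_ep_{e'}\operatorname{Cov}(S_e,S_{e'})\le\kappa .\tag{9}$$

A *flow* is a set of bonds that covers every site an even number of times. The flows contained in $\omega$ form a vector space $N(\omega)$, with

$$\dim N(\omega)=|\omega|-L^2+\dim W(\omega).\tag{10}$$

A *cut* is a line between two adjacent rows or two adjacent columns. For a bond $e$ crossing the cut, let $e^-$ be the part of $e$ that precedes it. To a flow $n$ we attach the linear form $\alpha_n=\sum e^-$, summed over the bonds of $n$ that cross the cut.

Consider two parallel cuts at least $m$ apart, with forms $\alpha_n$ and $\alpha'_n$. They divide the lattice into two strips. If $s$ satisfies all bonds of $n$ that meet one of the strips, then

$$\alpha_n(s)=\alpha_n'(s).\tag{11}$$

To see this, restrict the identity $\sum_{e\in n}e=0$ to the sites of that strip. Interior bonds vanish on $s$, and the two parts of a crossing bond take equal values on $s$.

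In particular, the restriction of $\alpha_n$ to $G$ depends only on the direction of the cut. The two directions define the *winding* $w(n)$, a pair of linear forms on $G$.

The linear map $w$ takes all $|G|^2$ possible values. Indeed, the vertical bonds of column $j$ form a flow whose winding is $g\mapsto g_j$ in one direction and zero in the other. The bonds $h_{i,j'}$ of one row with $j'\equiv j$ or $j+1\pmod m$ do the same with the directions exchanged.

Duality [17] fixes the weight of the flows that wind. Let $N_0$ be the span of the plaquette flows

$$\{h_{i,j},\,h_{i+1,j},\,v_{i,j},\dots,v_{i,j+m-1}\}.$$

The exchange $h_{i,j}\leftrightarrow v_{-i,-j}$ takes this plaquette to the set of bonds containing the site $(-i,-j)$. It therefore maps $N_0$ onto the possible sets of unsatisfied bonds, and $|N_0|=2^{L^2}/|G|$. By (10) there are $2^{L^2}|G|$ flows in all. Since $w$ is onto and vanishes on plaquettes, its kernel is exactly $N_0$.

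On the line (2) we have $\tanh K_x=e^{-2K_y}$ and $\tanh K_y=e^{-2K_x}$. With $t^n=\prod_{e\in n}\tanh K_e$, the high- and low-temperature expansions read

$$Z=(2\cosh K_x\cosh K_y)^{L^2}\sum_{n}t^n=|G|\,e^{(K_x+K_y)L^2}\sum_{n\in N_0}t^n .$$

On this line also $2\cosh K_x\cosh K_y=e^{K_x+K_y}$. The probability distribution $Q(n)\propto t^n$ on flows thus obeys

$$Q(w=0)=1/|G|\le1/2 .\tag{12}$$

Now draw $\omega$ from $\mu$ and a flow uniformly from $N(\omega)$, as in [18]. By (8) and (10), the flow $n$ gets a weight proportional to $\sum_{\omega\supset n}\prod_{e\in\omega}(e^{2K_e}-1)/2$, which is proportional to $t^n$. Its law is therefore $Q$. Hence, for at least one of the two directions,

$$\mu\big(\alpha_n(g)=1\text{ for some }n\in N(\omega),\ g\in G\big)\ge1/4 .\tag{13}$$

The event is increasing, so (13) holds whenever $\sinh2K_x\sinh2K_y\ge1$. All cuts in the proof of (6) are taken in this direction.

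Our next task is to turn small covariances into exact linear identities. In the proof of (6) we may replace $\kappa$ by any positive upper bound for it. We may also suppose that $L^8\sqrt\kappa$ is below a small constant, since otherwise (6) is immediate. Put $\varepsilon=8L^4\kappa$.

We use sequential sampling (see, e.g., [19]). Order the bonds and give them independent uniform *seeds* $U_e\in(0,1)$. Open $e$ when $U_e\le r_e$, where $r_e$ is its conditional probability of being open given the earlier bonds. The output has law $\mu$ and is monotone in the seeds. In particular, changing one seed produces two nested configurations. When $U_e$ is resampled independently,

$$\Pr(\text{the state of }e'\text{ changes})\le2\operatorname{Cov}_\mu(\omega_e,\omega_{e'}).\tag{14}$$

For $e'$ earlier than $e$ the left side is zero. For later $e'$, condition on the bonds before $e$. The probability of a change is then $2r_e(1-r_e)$ times the difference between the conditional means of $\omega_{e'}$ for $\omega_e=1$ and for $\omega_e=0$. This is twice the conditional covariance. Its average is at most twice the full covariance, because the conditional means of $\omega_e$ and $\omega_{e'}$ are increasing functions of the earlier bonds. This proves (14), which is in the spirit of Newman's inequality [20].

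Let $X$ and $Y$ be sets of bonds, with every bond of $X$ distant from every bond of $Y$. Let $O$ be the remaining bonds. Sample in the order $O,X,Y$, and resample the seeds of $X$ one at a time. By (9) and (14), the state of $Y$ changes with probability at most $\varepsilon$. The old state of $O\cup X$ together with the new state of $Y$ has the law

$$\hat\mu(\omega)=\mu(\omega_O)\,\mu(\omega_X|\omega_O)\,\mu(\omega_Y|\omega_O).$$

Thus $\hat\mu$ is within $\varepsilon$ of $\mu$ in total variation. The order $X,Y,O$ shows in the same way that the law of $(\omega_X,\omega_Y)$ is within $\varepsilon$ of the product of its marginals.

Call $\omega$ *regular for $(X,Y)$* if $|\hat\mu(\omega)/\mu(\omega)-1|\le1/10$. By Markov's inequality, this fails with $\mu$-probability at most $20\varepsilon$.

A *square* consists of the four configurations formed from one state of $O$, two nested states of $X$ and two nested states of $Y$. Denote the smallest by $\eta_-$, the largest by $\eta_+$, and the others by $\eta'$ and $\eta''$. *If all four are regular, then*

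$$W(\eta_-)=W(\eta')+W(\eta''),\qquad N(\eta_+)=N(\eta')+N(\eta'').\tag{15}$$

To prove this, consider the ratio $\mu(\eta_-)\mu(\eta_+)/[\mu(\eta')\mu(\eta'')]$. The same ratio for $\hat\mu$ equals $1$, so this one lies between $(9/11)^2$ and $(11/9)^2<2$. By (8) it is an integer power of $2$, and hence equals $1$. This says that

$$\dim W(\eta_-)+\dim W(\eta_+)=\dim W(\eta')+\dim W(\eta'').$$

By (10) the same identity holds for $N$. Since $W(\eta')\cap W(\eta'')=W(\eta_+)$ and $N(\eta')\cap N(\eta'')=N(\eta_-)$, we obtain (15).

We now compare the flows of one configuration with the spins of another. Choose three parallel cuts, labelled $a=1,2,3$, at mutual distances at least $\lfloor L/3\rfloor$. Write $\alpha_n^a$ for their forms. Let $D_a$ and $\Lambda_a$ be the bands of bonds whose positions lie within $R$ and $2R$ of cut $a$, respectively. The three bands $\Lambda_a$ are mutually distant, and $D_a$ is distant from the complement of $\Lambda_a$.

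Fix $a\ne b$ and put $D=D_a\cup D_b$. The complement of $D$ consists of two distant bands $X$ and $Y$. Draw a state $d$ of $D$ from $\mu$, and then draw $\omega$ and $\omega'$ independently from $\hat\mu(\cdot|d)$. We claim that, except with probability $CL^8\kappa$,

$$\alpha^a_n(s)=\alpha^b_n(s)\qquad\text{for all }s\in W(\omega),\ n\in N(\omega').\tag{16}$$

Sample $\omega_X$ and $\omega'_X$ sequentially from $\mu(\omega_X|d)$, and pass from one to the other by replacing one seed at a time. Do the same, independently, in $Y$. This gives a grid of configurations $\eta^{kl}$ that starts at $\eta^{00}=\omega$ and ends at $\omega'$. Its elementary cells are squares. Each of its at most $CL^4$ points has law $\hat\mu$, so all of them are regular except with probability $CL^8\kappa$.

Suppose they are, and fix $s\in W(\omega)$. We show by induction on $k+l$ that $n\mapsto\alpha_n^a(s)+\alpha_n^b(s)$ vanishes on $N(\eta^{kl})$. If $k=0$ or $l=0$, the configuration agrees with $\omega$ on all bonds meeting one of the two strips, and (11) applies. Otherwise it has two predecessors in the grid. If it is contained in one of them, so are its flows. If not, it is the largest corner of its square, and (15) applies. This proves (16).

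We need a version of (16) that involves no independence. Given $d$, take $q=\lceil\kappa^{-1/2}\rceil$ independent samples from $\hat\mu(\cdot|d)$, and let $H$ be the sum of their spaces $W$. The probability that a new sample enlarges such a sum is nonincreasing in the number of earlier samples. These probabilities add up to at most $L^2$, the largest possible dimension. A further sample $\omega$ therefore has $W(\omega)\subset H$ except with probability $L^2/q$.

Apply (16) to this further sample paired with each of the first $q$, and choose the best realization $H(d)$ for every $d$. Passing from $\hat\mu$ to $\mu$ costs $\varepsilon$. We obtain deterministic subspaces $H(d)$ such that

$$W(\omega)\subset H(\omega_D),\qquad \alpha_n^a=\alpha_n^b\ \text{ on }H(\omega_D)\ \text{ for all }n\in N(\omega),\tag{17}$$

except with $\mu$-probability $L^2/q+CqL^8\kappa+\varepsilon\le CL^8\sqrt\kappa$.

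Call a configuration *good* if, for each pair $a\neq b$, it satisfies (17) and is regular for $(\Lambda_a,\Lambda_b)$. Configurations that are not good have probability at most $CL^8\sqrt\kappa$. By (17), *the identity (16) holds for any two good configurations that agree on $D_a\cup D_b$.*

To build the slow observable, we deform a typical configuration until it agrees with a fixed reference near a cut. For each $a$, order the bonds with $D_a$ first and the rest of $\Lambda_a$ next. Given $\omega$, recover seeds for it from independent uniform variables $V_e$. Set $U_e=r_eV_e$ if $e$ is open, and $U_e=r_e+(1-r_e)V_e$ if it is closed. When $\omega$ has law $\mu$, these seeds are independent and uniform.

Let $J=|D_a|$. For $0\le k\le J$, replace the first $k$ seeds by fresh ones $U'_e$, run the sampling again inside $\Lambda_a$, and keep $\omega$ outside $\Lambda_a$. This operation reads and changes only $\Lambda_a$. It does nothing for $k=0$, and consecutive values of $k$ give nested results. For $k=J$ it leaves on $D_a$ a state $d_a$ that depends only on the fresh seeds.

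Had the sampling been continued outside $\Lambda_a$, the output would have law $\mu$. By (14) it would agree there with $\omega$ except with probability $\varepsilon$. The operation therefore maps $\mu$ to a law within $\varepsilon$ of $\mu$.

Perform the three operations with independent auxiliary variables. This attaches to $\omega$ a cube of configurations $\omega^{k_1k_2k_3}$, with $\omega^{000}=\omega$. The law of each is within $3\varepsilon$ of $\mu$.

The states $d_1,d_2,d_3$ are independent, so their joint law is within $2\varepsilon$ of the corresponding marginal of $\mu$. We can therefore add to the auxiliary variables a configuration $\omega^*$ of law $\mu$, independent of $\omega$, which equals $d_a$ on every $D_a$ except with probability $2\varepsilon$. By (13), with probability at least $1/8$ it has this property, is good, and belongs to the event in (13).

By averaging, we can *fix* all the auxiliary variables so that this happens, and so that the set $\Omega$ of those $\omega$ whose entire cube is good satisfies

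$$\delta:=1-\mu(\Omega)\le C(J+1)^3L^8\sqrt\kappa\le CL^{14}\sqrt\kappa .\tag{18}$$

From now on the cube is a deterministic function of $\omega$. Fix a flow $n\in N(\omega^*)$ and a ground state $g$ as in (13), and write $\alpha^a=\alpha_n^a$. Then $\alpha^a(g)=1$ for every $a$. For $\omega\in\Omega$, a point $\eta$ of the cube with $k_a=k_b=J$ agrees with $\omega^*$ on $D_a\cup D_b$. Hence

$$\alpha^a=\alpha^b\quad\text{on }W(\eta)\qquad\text{whenever }k_a=k_b=J.\tag{19}$$

We now carry these forms back to $\omega$. Consider a family of linear forms, one on $W(\eta)$ for each point $\eta$ of some part of the cube. Call it *coherent* if the forms at neighbouring points agree wherever both are defined.

Take a two-dimensional slice in which $k_a$ and $k_b$ vary. *The slice carries exactly one coherent family that equals $\alpha^a$ on the side $k_a=J$ and $\alpha^b$ on the side $k_b=J$.*

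These boundary values are consistent by (19). Fill in the other points in decreasing order of $k_a+k_b$. Each new point $\eta$ completes a square in which its neighbours $\eta',\eta''$ and the opposite corner $\eta^\circ$ already carry forms. There are two cases.

Suppose first that $\eta$ is contained in both neighbours. Their forms agree on $W(\eta')\cap W(\eta'')=W(\eta^\circ)$. By (15) they have a unique common extension to $W(\eta)$.

Otherwise $\eta$ contains a neighbour, say $\eta'$. Then $W(\eta)\subset W(\eta')$, and the new form must be the restriction of the form at $\eta'$. On the parallel edge we have $W(\eta'')\subset W(\eta^\circ)$. A vector in $W(\eta)\cap W(\eta'')$ therefore lies in all four spaces, and coherence along the other three edges gives it along the fourth. This completes the induction.

Uniqueness yields a comparison rule. Suppose that two slices of good configurations have these boundary values, and that each configuration of the second contains the corresponding one of the first. Restricting the first family gives a coherent family on the second slice. It must therefore be the second family.

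Apply this rule to consecutive slices of constant $k_3$. Their families join into a coherent family on the whole cube. On the face $k_3=J$, the constant family $\alpha^3$ is coherent, and by (19) it has the prescribed boundary values. Our family therefore equals $\alpha^3$ there. So it equals $\alpha^a$ on the face $k_a=J$ for all three values of $a$.

Let $\ell_\omega$ be its value at the origin, a linear form on $W(\omega)$. By uniqueness, $\ell_\omega$ can be computed in *any* of the three coordinate planes through the origin. It has three properties.

(i) $\ell_\omega(g)=1$. Indeed, $g$ belongs to every space $W$, so its value is constant along a path to a face.

(ii) If $\omega\subset\tilde\omega$ are both in $\Omega$ and differ only on bonds containing one given site, then $\ell_\omega=\ell_{\tilde\omega}$ on $W(\tilde\omega)$. Such bonds avoid two of the bands, say $\Lambda_a$ and $\Lambda_b$. The deformations in those bands are the same for $\omega$ and $\tilde\omega$, so the comparison rule applies in the $(a,b)$ plane.

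(iii) If no bond of $\omega$ contains $x$, then $\ell_\omega$ vanishes on the flip of the single spin $x$. Choose a band $\Lambda_a$ with no bond containing $x$. The flip belongs to every space along the $k_a$ axis, and $\alpha^a$ does not involve $s_x$.

These properties give a trial function for (3). Put $F(s,\omega)=(-1)^{\ell_\omega(s)}$ for $\omega\in\Omega$, and $F=0$ otherwise. Let $f(s)=\mathbb E[F\,|\,s]$, where $\mathbb E$ is the Edwards–Sokal average. The configurations $s$ and $s+g$ satisfy the same bonds. By (i), $f(s+g)=-f(s)$, and so $\langle f\rangle=0$.

Given $s$, the bonds are independent. By (ii), resampling one bond changes $F$ only if exactly one of the two configurations lies outside $\Omega$. This has probability at most $2\delta$, and the change then has size $1$. The Efron–Stein inequality [21] gives $\mathbb E\operatorname{Var}(F|s)\le2L^2\delta$. Since $\mathbb EF^2=1-\delta$,

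$$\operatorname{Var}f\ge1-3L^2\delta .\tag{20}$$

To bound $\mathcal E(f)$, let $\omega^x$ be $\omega$ with all bonds containing $x$ closed, and put $f_x(s)=\mathbb E[F(s,\omega^x)\,|\,s]$. The conditional law of $\omega^x$ does not depend on $s_x$. By (iii), neither does $f_x$. Given everything else, the bonds at $x$ are all closed with probability at least $e^{-2mK_x-4K_y}$, so $\Pr(\omega^x\notin\Omega)\le C\delta$. Since $P_x$ is the orthogonal projection onto functions that do not depend on $s_x$, Jensen's inequality and (ii) give

$$\langle(f-P_xf)^2\rangle\le\langle(f-f_x)^2\rangle\le\mathbb E\big[F(s,\omega)-F(s,\omega^x)\big]^2\le C\delta .\tag{21}$$

Equations (3), (20) and (21) imply $1-3L^2\delta\le C\tau L^2\delta$. With $\tau\ge1$ and (18), we get $1\le C\tau L^{16}\sqrt\kappa$. This proves (6).

For completeness we recall the derivation of (7), following [8, 10]. The detectability lemma [22] concerns projections $P_x$, each commuting with all but $k$ of the others, such that $\sum_x(1-P_x)$ has a gap $1/\tau$ above its kernel. It states that any ordered product $\Pi$ of all the $P_x$ satisfies $\|\Pi\psi\|^2\le\|\psi\|^2/(1+1/(k^2\tau))$ for $\psi$ orthogonal to that kernel.

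Here $P_x$ and $P_y$ commute unless $x$ and $y$ share a bond, so $k=2m$. On functions of zero mean, $\Pi^\dagger\Pi$ thus has spectrum in $[0,1-\Delta]$, with $\Delta=1/(1+4m^2\tau)$. A rescaled Chebyshev polynomial $T$ of degree $q$ has $T(1)=1$ and $|T|\le2e^{-2q\sqrt\Delta}$ on this interval [22].

Arrange $\Pi$ in at most $2m+1$ layers of commuting factors. When a layer acts on a function, factors outside its support can be dropped, and the support grows by a distance of at most $m$. Let $e$ and $e'$ be distant, and take $q=\lfloor cR\rfloor$ with $c$ small. For $j\le q$, all factors that remain in $(\Pi^\dagger\Pi)^jS_{e'}$ lie outside $e$, so they are absorbed by $S_e$ in a scalar product. Consequently

$$\operatorname{Cov}(S_e,S_{e'})=\big\langle S_e\;T(\Pi^\dagger\Pi)\,(S_{e'}-\langle S_{e'}\rangle)\big\rangle\le2e^{-2q\sqrt\Delta}.$$

This is (7), and the proof of (4) is complete.

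We turn to (5), for which we adapt the surface-tension argument of Lebowitz and Pfister [23]. Fix one cut between rows and one between columns. For $(g,g')\in G\times G$, put $u_e=e^-(g)$ on bonds crossing the first cut, $u_e=e^-(g')$ on bonds crossing the second, and $u_e=0$ elsewhere.

Let $Z_u$ and $\langle\cdot\rangle_u$ refer to the twisted model in which $S_e$ is replaced by $\tilde S_e=(-1)^{u_e}S_e$. The high-temperature expansion gives $Z_u/Z=\sum_nQ(n)(-1)^{n\cdot u}\le1$, where $n\cdot u=\sum_{e\in n}u_e$ is the value of $w(n)$ on $(g,g')$. Summing over twists and using (12), we find on the self-dual line

$$\sum_{(g,g')\ne(0,0)}Z_u/Z=|G|-1\ge1 .\tag{22}$$

Suppose that $\sinh2K_x\sinh2K_y<1$ and that $\langle M^2\rangle\ge\rho>0$ along a sequence of sizes. Constants may now depend on $\rho$. The function $\Gamma(x)=\langle S_0S_x\rangle$ is at least $\rho/2$ on a fraction at least $\rho/2$ of the sublattice. The Griffiths inequalities [24] give $\Gamma(x+y)\ge\Gamma(x)\Gamma(y)$, $\Gamma(1,0)\ge\tanh K_y$ and $\Gamma(0,m)\ge\tanh^2K_x$.

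Hence $\Gamma\ge c$ on a symmetric generating subset of the sublattice, of density at least $\rho/2$. Its Cayley graph has diameter at most $6/\rho$, because every third vertex of a geodesic has a neighbourhood disjoint from the others. It follows that $\Gamma\ge c$ on the whole sublattice, with a smaller $c$. By the Griffiths inequalities this persists when both couplings are multiplied by $\lambda\in[1,\lambda_0]$, where $\lambda_0>1$ brings them to the line (2).

Write $S_n=\prod_{e\in n}S_e$ for any set $n$ of bonds, and define $\tilde S_n$ likewise. We use Lebowitz's inequality [25],

$$\langle S_e\rangle-\langle\tilde S_e\rangle_u\ge\big|\langle S_n\rangle\langle\tilde S_n\tilde S_e\rangle_u-\langle\tilde S_n\rangle_u\langle S_nS_e\rangle\big| .\tag{23}$$

To check it, take independent samples $s$ and $s'$ of the plain and twisted models, and set $\sigma_e=S_e\tilde S'_e$. Given $s+s'$, the configuration $s$ is ferromagnetic, with each coupling multiplied by $1+\sigma_e\ge0$. The conditional mean of $S_e$ is therefore nonnegative. The left side of (23) is the average of $S_e(1-\sigma_e)$. The right side is the modulus of the same average with the sign $\prod_{e'\in n}\sigma_{e'}$ inserted.

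For each nonzero twist, at least $L/m$ disjoint column or row flows, of the kind described after (11), have $n\cdot u=1$. Add the bonds of such a flow one at a time, in their natural order. Each partial product $S_n$ is a product of two spins of one sublattice, possibly times one more bond, so $\langle S_n\rangle\ge c$. Meanwhile $\langle\tilde S_n\rangle_u/\langle S_n\rangle$ passes from $1$ to $-1$.

By (23), the differences $\langle S_e\rangle-\langle\tilde S_e\rangle_u$ add up to at least $c$ along each of these flows, and they are nonnegative everywhere. Therefore

$$\frac{d}{d\lambda}\ln\frac{Z}{Z_u}=\sum_eK_e\big(\langle S_e\rangle-\langle\tilde S_e\rangle_u\big)\ge cL .$$

Integration gives $Z_u/Z\le e^{-cL}$ at $\lambda_0$ for every nonzero twist. This contradicts (22) and proves (5).

Finally, (4) extends to other multispin models. Let the bonds be all translates of two finite shapes $A,B\subset\mathbb Z^2$, with couplings $K_x$ and $K_y$. Assume that the polynomials representing the shapes in $\mathbb F_2[x^{\pm1},y^{\pm1}]$ are coprime. The ground states of the infinite lattice then form a finite group $G$. Assume that $|G|\ge2$, and take $L$ divisible by their periods. The proofs of (6) and (7) used only finite range, ferromagnetic couplings and (13), so it suffices to verify (13).

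The plaquette at $x$ now consists of the bonds $A+x+b$ with $b\in B$ and $B+x+a$ with $a\in A$. The exchange $A+x\leftrightarrow B-x$ maps it to the set of bonds containing $-x$. The two expansions again give $Q(N_0)=1/|G|$ on the line (2).

It remains to show that flows of zero winding lie in $N_0$. By coprimality, the plaquettes generate all finite flows of $\mathbb Z^2$. Any vector $u$ orthogonal to $N_0$, extended periodically, therefore has the form $u_e=e(s)$ for some configuration $s$ on $\mathbb Z^2$. Translation by $L$ in the two directions changes $s$ by ground states $g$ and $g'$. Thus $s+\lfloor i/L\rfloor g+\lfloor j/L\rfloor g'$ is periodic, and $n\cdot u$ is the value of $w(n)$ on $(g,g')$. A flow with $w(n)=0$ is orthogonal to every such $u$, so it belongs to $N_0$.

This proves (13), and hence (4), for the whole class. The polynomials $1+x+y$ and $x+y+xy$ give the Baxter–Wu model, whose critical point lies on (2) [26].

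To conclude, self-duality and the sublattice symmetry force $z\ge2$ for the Ising model with multispin interactions, for every $m$ and every anisotropy, on the periodic lattices used in simulations. The inequality (6) also ties the dynamics to the statics. If $\tau$ grows at most as a power of $L$, as the simulations for $m=3$ indicate, then energy correlations at distances of order $L$ cannot all decay faster than a power. If instead they decay exponentially, $\tau$ is exponentially large. The value $z\approx2.29$, its equality with the Potts exponent, and the existence of order at all temperatures below the self-dual one are not proved here.

**References**

[1] H. K. Janssen, B. Schaub and B. Schmittmann, Z. Phys. B **73**, 539 (1989)

[2] D. A. Huse, Phys. Rev. B **40**, 304 (1989)

[3] C. S. Simões and J. R. Drugowich de Felício, Mod. Phys. Lett. B **15**, 487 (2001); arXiv:cond-mat/0103165

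[4] E. Arashiro, H. A. Fernandes and J. R. Drugowich de Felício, arXiv:cond-mat/0603436

[5] L. Turban, J. Phys. C **15**, L65 (1982)

[6] J. M. Debierre and L. Turban, J. Phys. A **16**, 3571 (1983)

[7] R. Abe and A. Hatano, Prog. Theor. Phys. **41**, 941 (1969); B. I. Halperin, Phys. Rev. B **8**, 4437 (1973)

[8] D. Gosset and Y. Huang, Phys. Rev. Lett. **116**, 097202 (2016)

[9] R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415

[10] R. Masaoka, T. Soejima and H. Watanabe, arXiv:2502.09908

[11] A. Udupa, S. Sur, S. Nandy, A. Sen and D. Sen, arXiv:2307.11161

[12] M. Lemm and A. Lucia, arXiv:2409.09685

[13] M. Levin, arXiv:1903.09028

[14] *Lieb-Schultz-Mattis theorem for Kramers-Wannier self-dual qubit chains*, arXiv:2612.39163

[15] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988)

[16] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971)

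[17] F. J. Wegner, J. Math. Phys. **12**, 2259 (1971)

[18] G. Grimmett and S. Janson, Electron. J. Combin. **16**, R46 (2009)

[19] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019)

[20] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980)

[21] B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981); J. M. Steele, Ann. Statist. **14**, 753 (1986)

[22] A. Anshu, I. Arad and T. Vidick, arXiv:1602.01210; the lemma originates in D. Aharonov, I. Arad, Z. Landau and U. Vazirani, arXiv:0811.3412

[23] J. L. Lebowitz and C.-E. Pfister, Phys. Rev. Lett. **46**, 1031 (1981)

[24] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968)

[25] J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977)

[26] R. J. Baxter and F. Y. Wu, Phys. Rev. Lett. **31**, 1294 (1973)
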